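# Equation of state of dipolar one-dimensional bosons beyond the variational Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy of dipolar bosons in the single mode approximation, with an error controlled at every density. When the interactions have a small strength $\eta$ on the scale of the transverse confinement, the energy is that of a Lieb-Liniger gas with an explicit density dependent coupling, up to a relative error $O(\eta^{6/5}|\ln\eta|^3)$. This holds for both signs of the dipolar interaction, from the Tonks-Girardeau regime to the quasi-condensate. The variational Bethe Ansatz is shown to have a relative error of order $\eta$. For attractive dipoles, we locate the binding threshold for any number of particles and derive the equation of state of the self-bound liquid.

## I. Introduction

The Tomonaga-Luttinger parameters of one-dimensional bosons are fixed by the ground state energy per unit length $e(n)$ [1]. For contact interactions, this function is given by the Lieb-Liniger solution [2]. Dipolar forces, which can be tuned in tubes of dysprosium atoms [3], break integrability.

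De Palo, Citro and Orignac [4] treated that problem by using Lieb-Liniger ground states as trial functions. They obtained an upper bound on $e(n)$ and predicted an instability for attractive dipoles. Their method was later compared with first order perturbation theory [5] and applied to droplets [6], which had also been studied in Ref. [7]. These approximations come without an error estimate.

At weak coupling, Bogoliubov theory has been used to describe finite range corrections [8] and self-bound states [9,10,11]. It has been justified rigorously in a three-dimensional high density regime [12]. In one dimension, Agerskov, Reuvers and Solovej [13] proved the first correction to the Tonks-Girardeau energy. Their result concerns the dilute limit, and excludes both attraction and a $|x|^{-3}$ tail.

Here we derive matching upper and lower bounds across the whole range of densities. The resulting formula, Eqs. (18)–(19), needs only the Lieb-Liniger energy and one integral, and it contains a term that Lieb-Liniger trial states miss. The same method gives the threshold of the attractive instability and the energy beyond it.

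Section II develops the method for a general potential. Section III applies it to the dipolar gas and its Tomonaga-Luttinger exponent, and Sec. IV concludes. The longer derivations are in the Appendices.

## II. The sum rule approach

We set $\hbar^2/2m=1$ and place $N=nL$ bosons on a ring, with

$$H_N=-\sum_j\partial_j^2+\sum_{i<j}v(x_i-x_j),\qquad v=g\,\delta-\lambda u. \tag{1}$$

The potential is periodized, and correlation functions are extended periodically to the real line. The function $u$ is even, smooth on $[0,\infty)$, and satisfies

$$\int u=1,\qquad 0\le u\le \frac{C}{(1+|x|)^{3}},\qquad x^2|u''|\le12u,\qquad \hat u\ge0. \tag{2}$$

We write $\int_k$ for $L^{-1}\sum_{k\ne0}$, or for its limit $\int dk/2\pi$. With $G=g-\lambda$ and $\varphi=1-\hat u$, we have $\hat v=G+\lambda\varphi$, which lies between $G$ and $g$. Two constants will appear:

$$\alpha=\int_k\frac{\varphi}{k^2}=\frac12\int|x|u,\qquad \beta=\int_k\frac{\varphi^2}{2k^2}. \tag{3}$$

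We always take $0<g,G\le\eta$. Except in Eqs. (5)–(10), Sec. III B and Apps. A and B, we also assume

$$\sigma\eta\le g,G\le\eta \tag{4}$$

for a fixed $\sigma>0$. Positive constants $C,c$ depend only on $\sigma$ and $u$. We abbreviate $M=n+\eta$, $\kappa=\sqrt{\eta M}$ and $\ell=\ln(1/\eta)$.

Let $\Psi>0$ be the ground state, $\epsilon=E_N/N$ its energy per particle, $t$ its kinetic energy per particle, and $\rho_p$ its $p$-particle densities. We use the standard fact that the thermodynamic limit $e(n)=n\epsilon(n)$ is convex and independent of the ensemble [14].

The function $\nu(x)=\rho_2(x,0)/n$, with $\nu_0=\nu(0)$, is related to the structure factor by

$$\nu(x)=n-\frac1L+\int_k[S(k)-1]\cos kx,\qquad Y\equiv\int u\,(\nu-\nu_0)=\int_k\varphi\,(1-S). \tag{5}$$

The energy and the Hellmann-Feynman theorem read

$$\epsilon=t+\tfrac12G\nu_0-\tfrac12\lambda Y,\qquad 2\,d\epsilon=\nu_0\,dG-Y\,d\lambda. \tag{6}$$

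We will estimate $Y$ in the exact ground state and integrate Eq. (6) along suitable paths.

The first tool is Puff's third moment sum rule [15], which Mihara and Puff [16] applied to the structure factor of helium. Let $Y_\pm=\int u\,(\nu-\nu_0)_\pm$, where the subscripts denote positive and negative parts. Appendix A shows that

$$S(k)\ge\frac{|k|}{\sqrt{k^2+2\nu_0\hat v(k)+\Delta}},\qquad \Delta=12t+12|\lambda|(Y_++Y_-). \tag{7}$$

Hence $1-S\le(\nu_0\hat v+\Delta/2)/k^2$. Inserting this in Eq. (5), and setting $Q=\eta\nu_0+\Delta/2$, gives

$$Y\le(\alpha G+2\beta\lambda)\nu_0+\alpha\Delta/2, \tag{8}$$

$$\nu(x)\le\nu_0+Q|x|/2,\qquad Y_+\le\alpha Q. \tag{9}$$

These inequalities close on themselves. For $\lambda\ge0$, Eq. (6) gives $t+\lambda Y_-/2\le\epsilon-G\nu_0/2+\lambda\alpha Q/2$. If $24\alpha\eta\le1$, it follows that

$$\Delta/2+12G\nu_0\le24\epsilon+24\alpha\eta^2\nu_0. \tag{10}$$

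Under (4) and for small $\eta$, this implies $Q\le C\epsilon$. For $\lambda<0$ the same bound follows from $\epsilon=t+g\nu_0/2+|\lambda|\int u\nu/2$, since $Y_+\le\int u\nu$ and $Y_-\le\nu_0$. Thus, for small $\eta$ and every $N$ and $L$,

$$\nu(x)\le C\epsilon\,(\eta^{-1}+|x|). \tag{11}$$

A second estimate holds for any $\eta$. Let $Z=\int_k(1-S)_+$. The constant trial state gives $\epsilon\le G(n-1/L)/2$, that is, $t+\frac12\int_k\hat v(S-1)\le0$. Therefore $t\le\eta Z/2$, $\int_k|S-1|\le CZ$ and $\Delta\le C\eta Z$. Integrating Eq. (7) gives $\pi^2Z^2\le2Q\le2\eta n+C\eta Z$, so $Z\le C\kappa$. For large $L$ we conclude that

$$|\nu(x)-n|\le C\kappa,\qquad \Delta\le C\eta\kappa. \tag{12}$$

This is enough to justify the Bogoliubov energy

$$\epsilon_B=\frac{Gn}2+\frac1{2n}\int_k\Big[\sqrt{k^4+2n\hat vk^2}-k^2-n\hat v\Big]. \tag{13}$$

Indeed, let $S_B=|k|/\sqrt{k^2+2n\hat v}$. Equations (7) and (12) give

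$$S\ge S_B-C\eta\kappa|k|(k^2+2\sigma\eta n)^{-3/2}.$$

For $n\ge\eta$, the last term integrates to at most $C\eta$. Applying this to the potential $sv$, and integrating $d\epsilon/ds=Gn/2+\frac12\int_k\hat v(S-1)$ over $0<s<1$, gives the lower bound in

$$-C\eta^2\le\epsilon-\epsilon_B\le C\eta^2\ln^2(2n/\eta),\qquad n\ge\eta. \tag{14}$$

The upper bound is derived in App. B.

At lower densities the gas can be strongly correlated, but its short distance structure remains that of the two-body problem. We prove in Apps. C and D that, for small $\eta$ and all $n\le2\eta^{-1/5}$,

$$\big|Y-(\alpha G+2\beta\lambda)\nu_0\big|\le C\eta^{1/5}\ell^3\,\epsilon. \tag{15}$$

The value of $\nu_0$ will not be needed.

## III. The quasi-one dimensional dipolar model

In units of the transverse length $l_\perp$, the single mode Hamiltonian [17,4] has the form (1), with

$$u(x)=\frac12\int_0^\infty q^2e^{-q^2/2-q|x|}\,dq,\qquad \lambda=4a_d(3\cos^2\theta-1),\qquad G=g_{VdW}-\frac\lambda3. \tag{16}$$

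Here $a_d=\mu_0\mu_D^2m/8\pi\hbar^2$ is the dipole length, $\theta$ is the angle between the dipoles and the tube, and $g_{VdW}=4/|a_{1D}|$ is the van der Waals contact coupling. The function $4u$ is the $V^{1D}_{DDI}$ of Ref. [4]. The tail is attractive when $\lambda>0$.

To check (2), note that $x^2u''/u$ is the mean of $y^2$ with weight $y^2e^{-y}e^{-y^2/2x^2}$ on $y>0$. Removing the last factor, which is decreasing, raises that mean to 12. The other conditions are immediate. We find

$$\varphi=\frac{k^2}2e^{k^2/2}E_1\!\Big(\frac{k^2}2\Big),\qquad \alpha=\sqrt{\frac\pi8},\qquad \beta=\sqrt{\frac\pi{32}}\Big[1-\frac{\ln(1+\sqrt2)}{\sqrt2}\Big]\simeq0.118, \tag{17}$$

where $E_1$ is the exponential integral. The last value follows from $\beta=\frac14\iint_0^\infty\frac{qq'}{q+q'}e^{-(q^2+q'^2)/2}dq\,dq'$ in polar coordinates.

### A. Equation of state of the gas

Define the density dependent coupling

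$$g_*(n)=G+\frac1{n^2}\int\frac{dk}{2\pi}\Big[\sqrt{k^4+2n\hat v(k)k^2}-\sqrt{k^4+2nGk^2}-n\lambda\varphi(k)\Big]. \tag{18}$$

Let $e_{LL}(n;g')=n\epsilon_{LL}(g')$ be the Lieb-Liniger energy for the potential $g'\delta$.

**Theorem 1.** *For each $\sigma$ there are $\eta_0$ and $C$ such that, if (4) holds with $\eta\le\eta_0$, then for every $n>0$*

$$\left|\frac{e(n)}{e_{LL}(n;g_*(n))}-1\right|\le C\eta^{6/5}\ln^3\frac1\eta. \tag{19}$$

*Proof.* Differentiating Eq. (18) in $\lambda$ at fixed $G$ gives

$$g_*-G=-\frac1n\int_0^\lambda d\lambda'\int_k\varphi\,[1-S_B(k;\lambda')],\qquad g_*(0)=G-\alpha\lambda G-\beta\lambda^2. \tag{20}$$

Since $1-S_B\le n\eta/k^2$ and $\int_k(1-S_B)\le C\kappa$, we have $|g_*-G|\le C\eta\min(\eta,\kappa/n)$.

Suppose first that $n\ge\eta^{-1/5}$. The Bogoliubov energy of $v$ is $g_*n/2-(\sqrt2/3\pi)G^{3/2}n^{1/2}$. That of $g_*\delta$ is the same expression with $G$ replaced by $g_*$. They differ by at most $C\kappa|g_*-G|\le C\eta^2$. Applying Eq. (14) to both potentials bounds the relative error by $C(\eta/n)\ln^2(2n/\eta)\le C\eta^{6/5}\ell^2$.

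For $n\le\eta^{-1/5}$, we switch off $\lambda$ along the curve on which $g_*(0)$ is constant. Condition (4) persists, with $2\eta$ and $\sigma/4$ in place of $\eta$ and $\sigma$. On this curve $dG/d\lambda=\alpha G+2\beta\lambda+O(\eta^2)$. By Eq. (15), the two terms of $d\epsilon$ in Eq. (6) cancel to leading order. Using also $\eta\nu_0\le C\epsilon$, we get

$$|d\ln\epsilon/d\lambda|\le C\eta^{1/5}\ell^3.$$

Since $|\lambda|\le\eta$, this proves (19) with $g_*(0)$ in place of $g_*(n)$.

Finally, $\varphi\le Ck^2\ln(2+1/|k|)$, so Eq. (20) gives

$$|g_*(n)-g_*(0)|\le C\eta^2\int_k\frac{\varphi}{k^2}\min\Big(1,\frac{\kappa^2}{k^2}\Big)\le C\eta^2\kappa\ell.$$

Because $0\le\partial\ln e_{LL}/\partial\ln g'\le1$, this change of coupling costs a relative error of at most $C\eta^{7/5}\ell$. ∎

We now compare with Ref. [4], letting $\eta\to0$ at fixed $\gamma=G/2n$ and fixed $\lambda/G\ne0$. The Lieb-Liniger state of coupling $g'$ has trial energy

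$$\epsilon_{LL}(g')+\tfrac12(G-g')\nu_0'-\tfrac12\lambda Y',$$

where primes denote values in that state.

We have $Y'=o(n)$ uniformly in $g'$. This follows from Eq. (12) when $g'/n\to0$, from Eq. (15) when $g'/n$ stays of order one, and from $-Cn^2/g'\le-\nu_0'\le Y'\le\alpha Q'\le Cn^2$ when $g'/n\to\infty$. The optimal coupling therefore satisfies $g'/G\to1$.

Equation (15) at $\lambda=0$ then gives $Y'=\alpha G\nu_0'+o(\epsilon)$. The variational minimum is thus $\epsilon_{var}=\epsilon_{LL}(G-\alpha\lambda G)+o(\eta\epsilon)$, and Theorem 1 yields

$$\epsilon_{var}-\epsilon=\beta\lambda^2\,\partial_G\epsilon_{LL}(G)+o(\eta\epsilon). \tag{21}$$

The variational Bethe Ansatz therefore has a relative error of order $\eta$, even when it is evaluated with the exact structure factor. First order perturbation theory [5] cannot do better, since it uses one of the same trial states.

### B. Attractive dipoles: binding threshold and liquid

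For $\lambda>0$, the instability occurs at $G$ of order $\lambda^2$, outside the range (4). Define

$$F(y)=\frac1{2y}\int_k\Big[\sqrt{k^4+2y\varphi k^2}-k^2-y\varphi\Big],\qquad f(y)=\frac{G}{2\lambda^2}\,y+F(y). \tag{22}$$

**Theorem 2.** *(a) For any $\lambda>0$, two particles bind if $G<\beta\lambda^2$. There is a constant $A$ such that, for small $\lambda$ and $G>\beta\lambda^2+A\lambda^3$, no cluster of any size binds.*

*(b) As $\lambda\to0$, uniformly for bounded $\lambda n$ and for $G/\lambda^2$ in compact subsets of $(0,\infty)$,*

$$\epsilon(n)=\lambda\min_{y\ge\lambda n}f(y)+O(\lambda^2\ln^2\lambda). \tag{23}$$

*Proof.* Let $U(x)=\int_{|x|}^\infty u$, so that $(U\,\mathrm{sgn})'=\delta-u$ and $\int U^2=2\beta$. Define a bounded relative wavefunction $\psi\ge1$ by $\psi(0)=1$ and $\psi'/\psi=\frac12\lambda U\,\mathrm{sgn}$. Integration by parts gives

$$\int(2\psi'^2+v\psi^2)=G-\tfrac12\lambda^2\int U^2\psi^2\le G-\beta\lambda^2.$$

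Cutting $\psi$ off at large distance proves the first statement.

For the lower bounds, introduce

$$P(y)=-2(yF)'=\int_k\varphi\,\Big[1-\frac{|k|}{\sqrt{k^2+2y\varphi}}\Big].$$

This function is increasing and strictly concave, with $P(0)=0$ and $P'(0)=2\beta$. Hence $F(y)=-\frac12\int_0^1P(sy)\,ds$ is strictly convex, and $F'$ increases from $-\beta/2$ to $0$. Equation (7) gives

$$Y\le P(\lambda\nu_0)+\alpha(G\nu_0+\Delta/2).$$

Fix $\bar n\ge0$, put $y=\lambda\bar n$, and increase $\lambda$ from zero along the path

$$G=G_1\equiv-2\lambda^2F'(y)+A\lambda^3,\qquad \frac{dG_1}{d\lambda}=\lambda P'(y)+3A\lambda^2.$$

For $A\lambda\le1$ and $\lambda$ small, we have $G_1\le(\beta+1)\lambda^2$ and may take $\eta=2\lambda$. Wherever $\epsilon\le0$, Eq. (10) gives $\Delta\le C\lambda^2\nu_0$. At those points, for $A$ large enough,

$$2\frac{d\epsilon}{d\lambda}\ge\lambda\nu_0P'(y)-P(\lambda\nu_0)\ge yP'(y)-P(y)=2\frac{d}{d\lambda}\big[\lambda(F-yF')\big],$$

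where the second step uses concavity.

The function $\lambda(F-yF')$ is nonpositive and equals $\epsilon$ at $\lambda=0$, so $\epsilon$ can never fall below it:

$$\epsilon\ge\lambda[F(y)-yF'(y)]\quad\text{at }G=G_1. \tag{24}$$

This holds for every $N$. The ring length enters only through momentum sums, which converge as $L\to\infty$. Taking $\bar n=0$ completes (a), since $\epsilon$ increases with $G$.

For (b), let $y$ minimize $\tilde f(y)=f(y)-A\lambda y/2$ over $y\ge\lambda n$. This minimizer is bounded, and $G\ge G_1$, with equality unless $y=\lambda n$.

For couplings between $G_1$ and $G$, we have $\nu_0\ge n-C$. Indeed, if $\nu_0\le n$, then Eq. (10) and $\epsilon\le Gn/2$ give $Q\le C\lambda n$, while $\nu_0\ge n-1/L-\sqrt{2Q}/\pi$. Integrating $\partial_G\epsilon=\nu_0/2$ from Eq. (24) therefore gives

$$\epsilon\ge\lambda\tilde f(y)-C\lambda^2\ge\lambda\min_{y'\ge\lambda n}f(y')-C\lambda^2.$$

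For the upper bound, convexity of $e$ gives $\epsilon(n)\le\epsilon(y/\lambda)$ whenever $y\ge\lambda n$. The upper bound in Eq. (14) does not require (4). Also $\epsilon_B(y/\lambda)\le\lambda f(y)$, because the integrand of Eq. (13) decreases with $\hat v$. If $y/\lambda<\eta$, the constant trial state already gives the required accuracy. ∎

For $G<\beta\lambda^2$, the function $f$ has a negative minimum at a unique $y_*>0$. To the accuracy of Eq. (23), $e(n)$ is then linear up to $n_*=y_*/\lambda$, which describes a liquid of density $n_*$ coexisting with vacuum. In this limit, the Maxwell construction used in Ref. [6] follows from the Hamiltonian.

The sufficient condition for binding in (a) does not need small $\lambda$. For $a_d=195a_0$, $l_\perp=57.3$ nm and $\theta=0$, we have $\lambda\simeq1.44$, and binding is guaranteed for $|a_{1D}|\gtrsim5970a_0$. The variational energy of Ref. [6] develops a minimum beyond about $6000a_0$.

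### C. Tomonaga-Luttinger parameters

In our units the exponent satisfies $K^{-2}=e''(n)/2\pi^2n$, and the velocity is $2\pi n/K$ [1]. An energy estimate controls the average of $e''$ over a window of densities. For $0<s\le1/2$, define

$$K_s^{-2}=\frac{e(n+sn)+e(n-sn)-2e(n)}{2\pi^2s^2n^3},$$

and define $K_{*s}$ in the same way from $e_{LL}(n;g_*(n))$. Since $e_{LL}\le Cn^3\min(1,\eta/n)$, Theorem 1 gives

$$\big|K_s^{-2}-K_{*s}^{-2}\big|\le Cs^{-2}\eta^{6/5}\ell^3\min(1,\eta/n). \tag{25}$$

The last factor is the order of magnitude of $K^{-2}$ in the Lieb-Liniger gas. The correction of relative order $\eta$ is therefore determined at all densities, even for shrinking windows such as $s=\eta^{1/20}$. We do not claim a pointwise bound on $e''$.

## IV. Conclusion

We have obtained an equation of state for dipolar bosons with a two-sided error bound, uniform in the density and of higher order than the error of the variational Bethe Ansatz. We have also shown that the many-body and two-body binding thresholds agree up to $O(\lambda^3)$, and derived the energy of the liquid. The proofs apply to any potential satisfying (2).

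The constants have not been optimized, so Eq. (19) is not a numerical error bar for present dysprosium experiments. Strong contact couplings are covered only at high density, by Eq. (14). The results concern the single mode Hamiltonian, and excited transverse modes [18] give further corrections to the coupling at order $\eta^2$. Including them would be a natural next step.

## Appendix A: Bound on the structure factor

Let $\rho_k=\sum_je^{ikx_j}$ and $m_r=N^{-1}\langle\rho_k\Psi|(H_N-E_N)^r|\rho_k\Psi\rangle$. Then $m_0=S$, $m_1=k^2$, and

$$(H_N-E_N)\rho_k\Psi=-2ik(\mathcal D_{\cos}+i\mathcal D_{\sin})\Psi,\qquad \mathcal D_\xi=\sum_j\big[\xi(x_j)\partial_j+\tfrac12\xi'(x_j)\big],$$

with $\xi=\cos kx$ or $\sin kx$.

The operator $\mathcal D_\xi$ generates the unitary map that moves all particles along the flow $x\mapsto x_s$ of $\xi$. Let $\mathcal E_\xi(s)$ be the energy of the transported ground state. Lower semicontinuity of the form $H_N-E_N\ge0$ gives

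$$Nm_3\le2k^2\sum_\xi\mathcal E_\xi''(0).$$

With $J=dx_s/dx$, the transport makes three replacements in the energy:

- $\partial\Psi$ becomes $J^{-1}(\partial-J'/2J)\Psi$;
- $\delta(x-y)$ becomes $\delta(x-y)/J$;
- $u(x-y)$ becomes $u(x_s-y_s)$.

All three are smooth in $s$, because the flow preserves the order of the particles. We expand using $\ln J=s\xi'+s^2\xi\xi''/2+O(s^3)$ and sum over the two choices of $\xi$. This gives

$$m_3\le k^6+12k^4t+2gk^4\nu_0-2\lambda k^2\int\nu(x)(1-\cos kx)u''(x)\,dx.$$

Since $\int(1-\cos kx)u''=k^2\hat u$ and $x^2|u''|\le12u$, we obtain $m_3\le k^4(k^2+2\nu_0\hat v+\Delta)$. Hölder's inequality, $m_1^3\le m_0^2m_3$, gives Eq. (7).

## Appendix B: Upper bound at high density

This step uses a standard paired trial state [19] and requires only $0\le\hat v\le\eta$. For $|k|>\eta$, choose the occupations and pair amplitudes

$$n_k=\frac{(1-S_B)^2}{4S_B},\qquad b_k=-\frac{1-S_B^2}{4S_B}.$$

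Leave the other nonzero modes empty, and put the remaining density in a coherent state at $k=0$. Then

$$n_k\le|b_k|\le\frac{n\eta}{2|k|\sqrt{k^2+2n\eta}},\qquad \int_k|b_k|\le C\sqrt{n\eta}\,\ln(2n/\eta),$$

so the construction is possible for $n\ge C\eta$.

By Wick's theorem, the energy per unit length is at most

$$\tfrac12Gn^2+\int_k\big[k^2n_k+n\hat v(n_k+b_k)\big]+C\eta\Big(\int_k|b_k|\Big)^2.$$

The first two terms equal $n\epsilon_B$, apart from the omitted modes, which cost at most $Cn\eta^2$. This proves the upper bound in Eq. (14). For $\eta\le n\le C\eta$, the bound $\epsilon\le Gn/2$ suffices.

## Appendix C: Local bounds on the densities

In this Appendix and the next, (4) holds, $\kappa$ is small and $L$ is large. Note that $\eta\le\kappa$ and $Gn\le\kappa^2$.

The bosonic ground state also minimizes the energy without any symmetry constraint. Adding a particle in the constant state therefore gives $E_{N'}\le E_{N'-1}+Gn$ for $N'\le N$.

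For $X=(x_1,\dots,x_p)$, regard $\Psi(X,\cdot)$ as a vector $\Psi_X$ in the space of the other particles, normalized so that $\|\Psi_X\|^2=\rho_p(X)$. Let $V_X=\sum_{i<j\le p}v(x_i-x_j)$ and $\phi(x)=\sum_{j>p}v(x-x_j)$. With $\mathcal H=H_{N-p}-E_N+pGn\ge0$, the Schrödinger equation reads

$$(\mathcal H-\nabla_X^2)\Psi_X=\Phi_X\equiv\Big[pGn-V_X-\sum_{i\le p}\phi(x_i)\Big]\Psi_X. \tag{C1}$$

Taking the scalar product with $\Psi_X$, as in Ref. [20], gives in the sense of distributions

$$\tfrac12\nabla^2\rho_p\ge\Big\langle\Psi_X\Big|H_{N-p}-E_{N-p}+\sum_{i\le p}\phi(x_i)\Big|\Psi_X\Big\rangle+(V_X-pGn)\rho_p. \tag{C2}$$

We first prove that, for every point $z$ and every $N'\le N$,

$$\eta\sum_j\delta(x_j-z)\le\tfrac16(H_{N'}-E_{N'})+C\kappa^2. \tag{C3}$$

*One interval.* Let $\zeta=\sigma/4$, $\lambda_+=\max(\lambda,0)$ and $w=(1-\zeta)g\delta-(1+\zeta)\lambda_+u$. Then $\int w\ge\sigma\eta/2$. Averaging Eq. (11) over a ring of length $2a\le2/\eta$ shows that $r$ particles with potential $32w$ have energy at least $c\eta r(r-1)/a$.

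Extend any function on $[0,a]^r$ evenly in each variable to that ring. This halves the direct interaction and adds only attractive image terms. Hence, with $T$ the Neumann kinetic energy,

$$\tfrac18T+\sum_{j\ne l}w(x_j-x_l)\ge c\eta\,r(r-1)/a. \tag{C4}$$

*A slowly varying weight.* Let $h$ be the periodization of $[1+\kappa^2(x-z)^2]^{-1}$. It satisfies $h\le2$, $|h'|\le\kappa h$ and $h(x)\le(1+\kappa|x-y|)^2h(y)$. Put $h_j=h(x_j)$, $N_h=\sum_jh_j$ and $T_h=-\sum_j\partial_jh_j\partial_j$.

Divide the ring into intervals $I$ of length $a=c_1/\kappa$, containing $N_I$ particles. Choose $c_1$ so small that the central value $h_I$ obeys $|h_I/h-1|\le\zeta/4$ on $I$. Multiply Eq. (C4) by $h_I$, sum over $I$, and average over translations of the division, as in the sliding method [21].

A pair at distance $x$ shares an interval with probability $(1-|x|/a)_+$. Since $(1+\zeta)(1-\zeta/4)^2\ge1$, the attraction is fully accounted for when $|x|\le\zeta a/4$. The remaining attraction is at most

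$$\frac{C\eta}{a^3}\sum_{I,J}\frac{h_IN_IN_J}{(1+|I-J|)^3}\le\frac{C\eta}{a^3}\sum_Ih_IN_I^2,$$

where we used $h_I\le(1+|I-J|)\sqrt{h_Ih_J}$. As $a$ is large, this is absorbed by the right side of Eq. (C4). The Cauchy-Schwarz inequality gives $\sum_Ih_IN_I^2\ge cN_h^2$, so

$$\tfrac14T_h+\sum_{j\ne l}h_j\big[(1-\tfrac\zeta2)g\delta-\lambda_+u\big](x_j-x_l)\ge c\eta\kappa N_h^2-C\eta\kappa N_h. \tag{C5}$$

*Removing particles.* Put $q_j=\zeta h_j/4$. Apply the IMS localization formula [22] to the partition of unity

$$J_{\mathcal A}^2=\prod_{j\in\mathcal A}q_j\prod_{j\notin\mathcal A}(1-q_j),$$

indexed by subsets $\mathcal A$ of the particles. The terms are bounded as follows.

- The localization error is at most $C\kappa^2N_h$.
- The particles outside $\mathcal A$ have energy at least $E_{N'}-Gn|\mathcal A|$.
- The kinetic energy of those inside sums to at least $\frac\zeta8T_h-C\kappa^2N_h$.
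- A pair meets $\mathcal A$ with weight $q_j+q_l-q_jq_l$, which lies between $(1-\zeta/2)(q_j+q_l)$ and $q_j+q_l$.

Together with Eq. (C5), these give

$$H_{N'}-E_{N'}\ge c(T_h+\eta\kappa N_h^2)-C\kappa^2N_h. \tag{C6}$$

The one-dimensional Sobolev inequality gives $\sum_j\delta(x_j-z)\le C(bT_h+N_h/b)$ for $b\le1/\kappa$. Choose $b$ to be a small multiple of $1/\kappa$, multiply Eq. (C6) by $\eta/6\kappa\le1/6$, and complete the square in $\eta N_h$. This proves Eq. (C3).

*The densities.* Equation (C3) implies $\phi(x)\ge-\frac16(H_{N-p}-E_{N-p})-C\kappa^2$. Using it $p+1\le6$ times in Eq. (C2), we obtain, for any $z$,

$$\tfrac12\nabla^2\rho_p\ge-W\rho_p+\eta\rho_{p+1}(X,z),\qquad W=C\kappa^2+\eta\sum_{i<j\le p}u(x_i-x_j).$$

Let $\Gamma_\tau$ be the kernel of $e^{\tau\nabla^2}$. Integrating against it gives

$$\rho_p+2\eta\int_0^{\tau_0}\Gamma_\tau*\rho_{p+1}(\cdot,z)\,d\tau\le\Gamma_{\tau_0}*\rho_p+2\int_0^{\tau_0}\Gamma_\tau*(W\rho_p)\,d\tau.$$

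Use the norm $\|\rho\|_*=\sup\rho/(1+\kappa|x_1-x_2|)$. For $\tau_0\le\kappa^{-2}$, the last term has norm at most $C(\kappa^2\tau_0+\eta\sqrt{\tau_0})\|\rho_p\|_*$. Choosing $\tau_0$ to be a small multiple of $\kappa^{-2}$ gives $\|\rho_p\|_*\le2\|\Gamma_{\tau_0}*\rho_p\|_*$.

Now use the same inequality with $2\tau_0$, together with $\Gamma_{\tau_0}\le C\Gamma_\tau$ for $\tau_0\le\tau\le2\tau_0$. After averaging over $z$, this gives $\|\Gamma_{\tau_0}*\rho_{p+1}\|_*\le CM\|\rho_p\|_*$. Induction from Eq. (11) yields

$$\rho_p(X)\le Ca_p^2\,(1+\kappa|x_1-x_2|),\qquad a_p^2=\frac{n\epsilon}\eta M^{p-2},\qquad 2\le p\le5. \tag{C7}$$

## Appendix D: Short distance behavior of the pair correlation

Take $p=2$ or $3$ and $|x_1-x_2|\le C/\kappa$. Equation (C1) implies

$$\Psi_X=e^{-\tau_0\mathcal H}(\Gamma_{\tau_0}*\Psi)_X+\int_0^{\tau_0}e^{-\tau\mathcal H}(\Gamma_\tau*\Phi)_X\,d\tau, \tag{D1}$$

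where $\|e^{-\tau\mathcal H}\|\le1$. We now take $\tau_0=\kappa^{-2}$.

The three parts of $|\Phi|$, convolved with $\Gamma_\tau$ for $\tau\le2\tau_0$, have norms at most

$$Ca_p\kappa^2,\qquad Ca_p\eta\tau^{-1/2},\qquad Ca_p\big(\eta M^{1/2}\tau^{-1/4}+\kappa^2\big). \tag{D2}$$

The first two bounds follow from Eq. (C7) and $\int|v|\le2\eta$.

For the third, use Minkowski's inequality to fix the argument of $v$ and the other tagged coordinates. What remains is a sum $\sum_{j>p}\Gamma^{(j)}\Psi^{(j)}$, in which the tagged particle sits at a fixed distance from particle $j$ and $\Gamma^{(j)}$ is a one-dimensional Gaussian. Its square is at most $\sum_{j,l}\Gamma^{(l)}\Gamma^{(j)}|\Psi^{(j)}|^2$. The terms $l=j$ integrate to at most $Ca_{p+1}^2\tau^{-1/2}$, and the others to at most $Ca_{p+2}^2$. This gives the stated bound.

*Regularity.* A first or second difference of $\Gamma_\tau$, with a step $d$ of length $r$, is bounded by translates of $\Gamma_{2\tau}$ times $C\min(1,r/\sqrt\tau)$ or $C\min(1,r^2/\tau)$, respectively. Let $\omega(r)=\kappa r\ln(3+1/\kappa r)$. Integrating Eq. (D2) over $\tau$ gives, for $r\le1/\kappa$,

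$$\|\Psi_{X+d}-\Psi_X\|\le Ca_p\,\omega(r),\qquad \|\Psi_{X+d}+\Psi_{X-d}-2\Psi_X\|\le Ca_p[\eta r+\omega(r)^2]. \tag{D3}$$

The first bound extends to all $r$ by Eq. (C7). Using Eq. (D1) with upper limit $\tau$ also gives $\|(1-e^{-\tau\mathcal H})\Psi_X\|\le Ca_p\,\omega(\sqrt\tau)$.

We will compare $\nu$ with the two-body profile

$$B(x)=\tfrac12\int(|x|-|y|)_+\,v(y)\,dy=\int_k\hat v\,\frac{1-\cos kx}{k^2},$$

which satisfies $|B|\le\eta|x|$ and $\int uB=\alpha G+2\beta\lambda$.

*Densities $n\le\eta^{1/2}$.* Take $p=2$ and $d=(r/2,-r/2)$, with $r\le1/\kappa$. By Bose symmetry, $\Psi_d-\Psi_0$ is half a second difference. In Eq. (D1), all terms except the one containing $V_X$ contribute at most $Ca_2[\eta M^{1/2}r^{3/2}+\omega(r)^2]$.

In the $V_X$ term, replace $e^{-\tau\mathcal H}\Psi_X$ by $\Psi_0$. The error is at most

$$Ca_2\,\eta\int_0^{\tau_0}\tau^{-1/2}\min(1,r^2/\tau)\,\omega(r+\sqrt\tau)\,d\tau\le Ca_2\,\omega(r)^2.$$

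The remaining coefficient of $\Psi_0$ is

$$\int_k\hat v\,\frac{1-\cos kr}{2k^2}\big(1-e^{-2\tau_0k^2}\big)=\tfrac12B(r)+O(\eta\kappa r^2).$$

Taking the squared norm of $\Psi_d$, we find

$$\big|\nu(r)-\nu_0[1+B(r)]\big|\le C\frac\epsilon\eta\big[\eta M^{1/2}r^{3/2}+\omega(r)^2\big].$$

For $r>1/\kappa$, Eq. (11) bounds the left side by $C\epsilon\kappa r/\eta$. Integrating against $u$ bounds the left side of Eq. (15) by $C\epsilon(M^{1/2}+M\ell^3)\le C\eta^{1/4}\epsilon$, which is sufficient.

*Densities $\eta^{1/2}\le n\le2\eta^{-1/5}$.* Here $\epsilon$, $\eta n$ and $\kappa^2$ are comparable, by Eqs. (11) and (12), and $a_3^2\le Cn^3$. The upper bound on $Y$ follows from Eq. (8), because $\Delta/\epsilon\le C\kappa/n\le C\eta^{1/4}$.

For the lower bound, let $|x|\le1/\kappa$, $R=(n\kappa^2)^{-1/3}$ and $\chi=(\eta/n)^{1/3}\ell^2$. Let $I$ and $J$ be intervals of length $R$ centered at $0$ and $x$. By the Cauchy-Schwarz inequality and Eq. (12),

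$$\langle N_I^2N_J\rangle\ge\frac{\langle N_IN_J\rangle^2}{\langle N_J\rangle}\ge(nR)^3(1-C\kappa/n).$$

Terms with repeated particle labels contribute at most $C(nR)^2$. The average of $\rho_3$ over $I\times J\times I$ is therefore at least $n^3(1-C\chi)$.

By Eq. (D3), second differences of $\rho_3$ are at most $Cn^3[\eta r+\omega(r)^2]$. This has two consequences:

- The average differs from $\rho_3(0,x,0)$ by at most $Cn^3\chi$.
- The integral $\int v(z)\rho_3(0,x,z)\,dz$ differs from $G\rho_3(0,x,0)$ by at most $C\eta n^3(\eta+\kappa^2\ell^3)\le C\eta n^3\chi$. For $|z|>1/\kappa$ we use Eq. (C7).

Thus $\int v(z)\rho_3(0,x,z)\,dz\ge Gn^3(1-C\chi)$. Equation (C2) with $p=2$, together with Eq. (12), now gives

$$\nu''\ge v\nu+\frac2n\int v(z)\rho_3(0,x,z)\,dz-2Gn\nu\ \ge\ v\nu_0-C\kappa|v|-C\eta n^2\chi.$$

Since $\nu$ is even, integrating twice gives

$$\nu(x)-\nu_0-\nu_0B(x)\ge-C\eta\kappa|x|-C\eta n^2\chi x^2.$$

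For $|x|>1/\kappa$, Eq. (12) bounds the left side below by $-C\kappa^2|x|$. Integrating against $u$, we obtain

$$Y-(\alpha G+2\beta\lambda)\nu_0\ge-C\epsilon\,(\kappa/n+n\chi\ell+\kappa)\ge-C\eta^{1/5}\ell^3\epsilon.$$

This completes the proof of Eq. (15).
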